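# Whiffs and all-order statistics of a scalar emitted from a point source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistics of all orders of a passive scalar released from a point source into a rough incompressible Kraichnan flow, at distances $z$ from the source that are small compared with the velocity integral scale. Both steady and white-in-time emission are treated, for every roughness exponent $0<\xi<2$, and sweeping is not assumed to decouple from relative dispersion. We prove four results, the first three in dimension $d\ge3$. 1) Every $n$-point correlation function has a universal scaling limit, given by the Brownian sweeping of self-similar puffs. 2) The concentration at the source itself is almost surely finite, and its distribution has an algebraic tail. The tail exponent is $p_c=\xi/2$ for steady emission and $p_c=\xi(d-2)/[2(d-1)]$ for random emission. 3) As $z\to0$, the absolute moment of real order $p>0$ has a finite limit if $p<p_c$, diverges logarithmically if $p=p_c$, and follows a power law with an explicit exponent if $p>p_c$. 4) In two dimensions, with random emission, the moment of order $2n$ carries a factor $\ln^{n-1}(1/z)$.

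## 1. Introduction

A probe near a small source in a turbulent flow records a weak signal interrupted by short, intense whiffs. Mean and variance describe such a signal poorly. In applications ranging from hazardous releases to olfactory search, what matters is the probability of exceeding a threshold. The accepted explanation of the whiffs goes back to the fluctuating-plume model of Gifford (1959): large eddies displace a puff by much more than its own size, so that it seldom covers the probe.

The white-in-time flow of Kraichnan (1968) allows this picture to be tested against the equations of motion (see Falkovich, Gawędzki & Vergassola 2001 for a review). Celani, Martins Afonso & Mazzino (2007, hereafter CMM) computed the two-point function for random emission, after neglecting the coupling between the separation of the points and their centre of mass. They identified a local integral scale $\mathcal L_z\propto z^{2/(2-\xi)}$, and left open both the higher orders and the case of steady emission. Thalabard (2018) extended the two-point calculation, with the same decoupling, to steady emission and compressible flows. Beyond second order, Celani, Villermaux & Vergassola (2014) gave scaling arguments for a source in a mean wind. They predicted that the $n$th moment is the probability of a whiff times the $n$th power of its typical concentration, and checked this numerically. On the rigorous side, Hakulinen (2003) bounded the many-particle propagators and the correlation functions for homogeneous forcing, while Drivas, Galeati & Pappalettera (2025) proved Richardson's law and the square integrability of a puff. For a point source we know of no proof of the asymptotic form of the distribution, or of any correlation beyond the second.

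Here we obtain these quantities in the model with a finite integral scale. For $d\ge3$ and $z\to0$ we show in particular that, for every real $p>p_c$,

$$
\langle|\theta|^p\rangle\simeq\text{const}\times
\begin{cases}
z^{-(d-2)(2p-\xi)/(2-\xi)}&\text{(steady emission)},\\
z^{-[2(d-1)p-\xi(d-2)]/(2-\xi)}&\text{(random emission)}.
\end{cases}\tag{1.1}
$$

These divergences are due entirely to rare events, since $\theta$ itself converges in probability to a finite limit. The method is to split off from the velocity a uniform sweeping that is exactly independent of the rest of the flow near the source. The relative motion of many particles then has to be bounded, but need not be solved.

Section 2 sets up the model, separates the sweeping and constructs the self-similar puffs. The limit law and the correlation functions are derived in § 3, and their consequences for the distribution and the moments in § 4. Section 5 deals with two dimensions, and § 6 concludes. The appendix proves the required bound on the propagators and shows that our hypotheses on the velocity can be met.

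## 2. Basic equations

### 2.1. Kraichnan flow with a point source

The scalar obeys

$$
\partial_t\theta+v\cdot\nabla\theta=\kappa\nabla^2\theta+f_0(t)\,\delta(x),\qquad x\in\mathbb R^d,\quad d\ge2. \tag{2.1}
$$

The velocity is Gaussian, incompressible, homogeneous and isotropic, with zero mean and covariance $\delta(t-t')D_{\mu\nu}(x-x')$. As in CMM,

$$
D_{\mu\nu}(r)=D_0\delta_{\mu\nu}-D_1r^\xi\Big[(d+\xi-1)\delta_{\mu\nu}-\xi\frac{r_\mu r_\nu}{r^2}\Big]\qquad\text{for } r\le L_v. \tag{2.2}
$$

Beyond $L_v$ the covariance is arbitrary, provided that no wavenumber is missing:

$$
D_{\mu\nu}(r)=\int e^{ik\cdot r}\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\Big)S(k)\,dk,\qquad S(k)\ge c\,(1+k)^{-d-\xi}. \tag{2.3}
$$

The emission is either *steady*, with $f_0$ constant, or *random*, with $f_0$ a Gaussian white noise independent of $v$. We use units in which $D_0$, $D_1$ and the emission rate (or noise intensity) equal one, and write

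$$
z=|x|,\qquad\gamma=\frac1{2-\xi},\qquad \ell_t=t^\gamma,\qquad g_t(x)=(2\pi t)^{-d/2}e^{-x^2/2t}.
$$

The positive constants $C,c$ may depend on the covariance and on the order of the moment considered. Norms $\|\cdot\|_q$ refer to space, and $\simeq$ means that a ratio tends to one.

To take the limit $\kappa\to0$, convolve $v$ with a smooth radial probability density supported in a ball of radius $\eta$. Call the new covariance $D^\eta$, and set $2\kappa I=D(0)-D^\eta(0)$, so that a single particle remains a standard Brownian motion. For a given velocity, let $P^\eta_t(x,\cdot)$ be the density at time $-t$ of the particles that reach $x$ at time $0$. We call it the *puff of age $t$*. The kernel is doubly stochastic and has mean $g_t(y-x)$. The appendix shows that, uniformly in $\eta$,

$$
\big\langle\|P^\eta_t(x,\cdot)\|_n^n\big\rangle\le C\min(\ell_t,\sqrt t)^{-(n-1)d},\qquad n=2,3,\dots \tag{2.4}
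$$

In the Wiener chaos expansion of $\int P^\eta_t(x,y)\psi(y)\,dy$, the cutoff enters only through a Fourier multiplier on each velocity factor. This multiplier is bounded by one and tends to one. Sum the variances over an orthonormal basis of functions $\psi$. Then (2.4) with $n=2$, Fatou's lemma and dominated convergence show that $P^\eta_t(x,\cdot)$ converges in mean square, as an element of $L^2$, to a probability density $P_t(x,\cdot)$. This is the standard zero-diffusivity solution (Le Jan & Raimond 2002; Lototsky & Rozovskii 2004), and it inherits (2.4).

Point values also converge in mean square, because

$$
P_t(x,y)=\int P_{t/2}(x,y')\,P^*_{t/2}(y,y')\,dy', \tag{2.5}
$$

where the forward puff $P^*$, released from $y$ at time $-t$, is independent of the first factor and has the law of a backward puff. Since translations act continuously on square-integrable random fields, (2.5) also shows that $P_t(x,0)$ is mean-square continuous in $x$.

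The stationary field is $\theta(x)=\int_0^\infty P_t(x,0)f_0(-t)\,dt$. We treat both emissions through

$$
Y(x)=\int_0^\infty P_t(x,0)^a\,dt,\qquad a=1\ \text{(steady)},\quad a=2\ \text{(random)}. \tag{2.6}
$$

For steady emission $\theta=Y$. For random emission and a given velocity, $\theta$ is a centred Gaussian field with covariance $\int P_t(x,0)P_t(x',0)\,dt$ and variance $Y$. The part of (2.6) due to ages in a set $J$ is denoted by $Y_J$.

### 2.2. Height and width of a puff

For a probability density, Jensen's inequality gives $\|P\|_q^{(n-1)q/(q-1)}\le\|P\|_n^n$ when $1<q\le n$. Hence (2.4) and (2.5) imply, for all finite $q,N\ge1$,

$$
\langle\|P_t(x,\cdot)\|_q^N\rangle\le C\min(\ell_t,\sqrt t)^{-Nd(1-1/q)},\qquad
\langle P_t(x,y)^N\rangle\le C\min(\ell_t,\sqrt t)^{-Nd}. \tag{2.7}
$$

By Minkowski's inequality, all moments of $Y_{[1/8,\infty)}$ are therefore bounded uniformly in $x$ whenever $ad>2$.

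The relative diffusivity of two particles is at most $Cr^\xi+2\kappa$. For $N\ge2$, the moment $m=\langle r^N\rangle$ of their separation thus satisfies $\dot m\le C(m^{1-(2-\xi)/N}+\kappa m^{1-2/N})$. In the limit $\eta\to0$ this gives

$$
\Big\langle\iint P_t(x,y)P_t(x,y')\,|y-y'|^N\,dy\,dy'\Big\rangle\le C\ell_t^N. \tag{2.8}
$$

### 2.3. Separation of the sweeping

For $0<\lambda<1$, (2.2) yields the identity

$$
D(r)=\sigma^2I+\lambda^\xi D(r/\lambda)\quad\text{for } r\le\lambda L_v,\qquad\sigma^2=1-\lambda^\xi. \tag{2.9}
$$

The right-hand side is the covariance of a second velocity field. It is the sum of a uniform velocity $-\sigma\dot B_t$, with $B$ a standard Brownian motion, and an independent rescaled copy of $v$. The two fields have the same law in the ball of radius $R=\lambda L_v/2$ around the source. We realize them on one probability space so that they coincide in this ball.

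In the frame moving with the uniform velocity, the rescaled copy keeps its law whatever the path $B$, because it is homogeneous and white in time. The puff of the second field is therefore $\tilde P_t(x,y+\sigma B_t)$, where $\tilde P$ is **independent of $B$** and

$$
\tilde P_t(x,y)\overset{\text{law}}{=}\lambda^{-d}P_{t/\lambda^{2-\xi}}(x/\lambda,y/\lambda). \tag{2.10}
$$

At small $\eta>0$, trajectories that stay in the ball of radius $R-\eta$ contribute equally to the puffs of the two fields. The two remainders are non-negative, and the mean of each is the density of a Brownian motion that has left the ball. Letting $\eta\to0$, we obtain for $z\le R/2$

$$
R^d\big\langle|P_t(x,0)-\tilde P_t(x,\sigma B_t)|\big\rangle+\big\langle\|P_t(x,\cdot)-\tilde P_t(x,\cdot+\sigma B_t)\|_1\big\rangle\le Ce^{-cR^2/t}. \tag{2.11}
$$

In §§ 3 and 5 we consider ages $t$ comparable with a small time $\tau$, and take $\lambda=1/2$ or $\lambda=\tau^{1/4}$. By (2.7), the moments of $P_t(x,0)$ and of $\tilde P_t(x,\sigma B_t)$ grow at most as powers of $1/\tau$. By Hölder's inequality, every moment of their difference is then $O(e^{-c\lambda^2/\tau})$. This is negligible in all the estimates below, so we may replace $P_t(x,0)$ by $\tilde P_t(x,\sigma B_t)$.

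For $t\le\lambda^{2-\xi}$, the puff $\tilde P$ satisfies (2.7) and (2.8) with the same constants. Its mean is $g_{\lambda^\xi t}(y-x)$, and the mean of $\tilde P_{t+u}$ given its history up to age $t$ is $g_{\lambda^\xi u}*\tilde P_t$. Consequently

$$
\Big\langle\iint\tilde P_t(x,y)\tilde P_{t+u}(x,y')\,|y-y'|^N\,dy\,dy'\Big\rangle\le C(\ell_t^2+\lambda^\xi u)^{N/2}. \tag{2.12}
$$

For any random weight $\chi(y)\ge0$, the Cauchy–Schwarz inequality and (2.7) also give

$$
\Big\langle\int\chi\,\tilde P_t^{\,a}\,dy\Big\rangle\le C\ell_t^{\,d-ad}\Big\langle\int\chi^2\tilde P_t\,dy\Big\rangle^{1/2}. \tag{2.13}
$$

### 2.4. Self-similar puffs

Fix $s>0$ and points $r_1,\dots,r_k$. Let $\Pi_\tau$ be the joint law of the rescaled puffs $\ell_\tau^dP_{\tau s}(\ell_\tau r_j,\ell_\tau\,\cdot)$. We regard them as one element of $(L^1\cap L^2)^k$ modulo a common translation, which is a complete separable metric space.

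By (2.10), the same rescaling of $\tilde P$ has law $\Pi_{\tau'}$, with $\tau'=\tau/\lambda^{2-\xi}$. Take $\tau^{1/4}\le\lambda<1$, and combine (2.11) with (2.7) and $\|\cdot\|_2\le\|\cdot\|_1^{1/4}\|\cdot\|_3^{3/4}$. For small $\tau$, the quadratic Wasserstein distance between $\Pi_\tau$ and $\Pi_{\tau'}$ is then at most $C\exp(-c\tau^{-1/2})$ whenever $\tau\le\tau'\le\tau^{(2+\xi)/4}$. These errors are summable under the iteration $\tau\mapsto\tau^{4/(2+\xi)}$. Hence $\Pi_\tau$ is a Cauchy family, and in this distance

$$
\big(\ell_\tau^dP_{\tau s}(\ell_\tau r_j,\ell_\tau\,\cdot)\big)_{j\le k}\longrightarrow\big(\rho^s_j\big)_{j\le k}\qquad(\tau\to0). \tag{2.14}
$$

The limits are random probability densities, and by (2.7) their $L^q$ norms have moments of all orders. Any two covariances of the form (2.2) agree near the origin in our units. The argument leading to (2.11) therefore shows that the limit is independent of the large-scale cutoff. For a single puff, $\rho^s(y)$ has the law of $s^{-d\gamma}\rho(y/s^\gamma)$, where $\rho=\rho^1$.

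We also need to know that a puff is frozen while it is swept across the source. Let $\lambda=\tau^{1/4}$, $\delta\tau\le t\le\tau/\delta$ and $0\le u\le T\ell_\tau^2$, with $\delta$ and $T$ fixed. The $L^2$ norm of a puff does not increase with age, so

$$
\langle\|\tilde P_{t+u}-\tilde P_t\|_2^2\rangle\le2\Big\langle\int\tilde P_t\,(\tilde P_t-g_{\lambda^\xi u}*\tilde P_t)\,dy\Big\rangle .
$$

In units of $\ell_t$, the puff converges to $\rho$ by (2.14), while the variance of the Gaussian tends to zero. The right-hand side is thus $o(\ell_\tau^{-d})$. By (2.12), both puffs have on average all but $O(1/M)$ of their mass within a distance $M\ell_\tau$ of a point drawn from the first. The estimate therefore carries over to $L^1$, and uniformly in $t$ and $u$

$$
\langle\|\tilde P_{t+u}-\tilde P_t\|_1\rangle+\ell_\tau^d\,\langle\|\tilde P_{t+u}-\tilde P_t\|_2^2\rangle\to0. \tag{2.15}
$$

## 3. General solution

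In this section and the next, $d\ge3$. For a reference age $\tau$ we put

$$
\ell=\ell_\tau,\qquad\varepsilon=\frac{\ell}{\sqrt\tau},\qquad h=\ell^{\,2-ad},\qquad\beta=\frac{ad-2}{2-\xi},\qquad\alpha=\frac{\xi(d-2)}{2(ad-2)}<1. \tag{3.1}
$$

Then $h=\tau^{-\beta}$ and $\varepsilon^{d-2}=\tau^{\alpha\beta}$. These will turn out to be the size and the probability of a whiff of age $\tau$.

### 3.1. Contribution of one octave of ages

Take $\lambda=1/2$, $\tau\le1/8$ and $z\le L_v/8$, and write $f_t=\tilde P_t(x,\cdot)^a$. By § 2.3 we may replace $Y_{[\tau,2\tau]}$ by $\int_\tau^{2\tau}f_t(\sigma B_t)\,dt$.

*Integer orders.* Hölder's inequality gives

$$
\|g_{\sigma^2u}*f_t\|_\infty\le C\min\big(u^{-1/2}\|f_t\|_d,\;u^{-d/2}\|f_t\|_1\big).
$$

We average first over $B$, using the Markov property, and then over $\tilde P$, using Hölder's inequality and (2.7). For $t_1<\dots<t_n$ in the octave, this yields

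$$
\Big\langle\prod_{i=1}^nf_{t_i}(\sigma B_{t_i})\Big\rangle\le C\varepsilon^d\ell^{-nad}\prod_{i=2}^nw\Big(\frac{t_i-t_{i-1}}{\ell^2}\Big),\qquad w(u)=\min(u^{-1/2},u^{-d/2}). \tag{3.2}
$$

The same bound holds for $\lambda=\tau^{1/4}$ on $[\delta\tau,\tau/\delta]$ when $\tau$ is small, with $C$ depending on $\delta$. Since $w$ is integrable, $\langle Y_{[\tau,2\tau]}^n\rangle\le C\varepsilon^{d-2}h^n$.

For $n=1$ we gain a factor $e^{-cz^2/\tau}$. In $\langle\int g_{\sigma^2t}f_t\,dy\rangle$, the region $|y|\ge z/2$ receives this factor from the Gaussian, and the region $|y|<z/2$ receives it from (2.13).

*Orders $0<p<1$.* Cut the octave into $O(\varepsilon^{-2})$ slices of duration at most $\ell^2$. The slice starting at $t_0$ contributes $U(\sigma B_{t_0})$, where

$$
U(y)=\int_{\rm slice}f_t\big(y+\sigma B_t-\sigma B_{t_0}\big)\,dt
$$

is independent of $B_{t_0}$. Its $p$th moment is thus at most $C\tau^{-d/2}\langle\int U^p\,dy\rangle$. For any point $y_0$ and any $N>d(1-p)/p$, Hölder's inequality gives

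$$
\int U^p\,dy\le C\ell^{\,d(1-p)}\Big[\int U(y)\,(1+|y-y_0|/\ell)^N\,dy\Big]^p .
$$

Draw $y_0$ from the density $\tilde P_{t_0}(x,\cdot)$. By (2.12) and (2.13), the square bracket has mean at most $C\ell^dh$. Each slice therefore has $p$th moment at most $C\varepsilon^dh^p$. Since the $p$th power is subadditive, the octave has $p$th moment at most $C\varepsilon^{d-2}h^p$.

Moments are log-convex in their order. Interpolating between $p=1$ and a larger or smaller order, we conclude that for **every** $p>0$

$$
\big\langle Y_{[\tau,2\tau]}^p\big\rangle\le C\,\tau^{\beta(\alpha-p)}\,e^{-cz^2/\tau}. \tag{3.3}
$$

For $p<\alpha$ this is summable over octaves, even at $z=0$. In particular $Y(x)$ is almost surely finite, also at the source.

### 3.2. The limit law

Consider $k$ points $x_j=x+\ell r_j$, with the $r_j$ fixed. Let $\tau\to0$ and $x/\sqrt\tau\to\zeta$, where $\zeta=0$ is allowed.

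Let $\mathbf Y$ be the vector with components $\int P_t(x_j,0)\,dt$ if $a=1$, or $\int P_t(x_i,0)P_t(x_j,0)\,dt$ if $a=2$. Correspondingly, $f_t(y)$ now has components $\tilde P_t(x_j,y)$ or $\tilde P_t(x_i,y)\tilde P_t(x_j,y)$, and $\varphi^s$ has components $\rho^s_j$ or $\rho^s_i\rho^s_j$. All components are non-negative, and $|\cdot|$ denotes their sum. The estimates of § 3.1 apply to $|\mathbf Y|$ and $|f_t|$.

Let $F$ be a bounded function with bounded first and second derivatives and $F(0)=0$. We compute $\langle F(\mathbf Y/h)\rangle$ in four steps.

*(i) Only ages comparable with $\tau$ matter.* Let $J=[\delta\tau,\tau/\delta]$. Adding a vector $y$ to the argument changes $F$ by at most $C\min(1,|y|)$. We sum (3.3) with $p=\alpha/2$ over the younger octaves and with $p=1$ over the older ones, and use § 2.2 for $t\ge1/8$. With $C$ independent of $\delta$, this gives

$$
\varepsilon^{2-d}\big\langle|F(\mathbf Y/h)-F(\mathbf Y_J/h)|\big\rangle\le C\big(\delta^{\alpha\beta/2}+\delta^{\beta(1-\alpha)}+\tau^{\beta(1-\alpha)}\big). \tag{3.4}
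$$

On $J$ we use § 2.3 with $\lambda=\tau^{1/4}$.

*(ii) Slices contribute additively.* Cut $J$ into slices of duration $T\ell^2$, and let $y_i$ be their contributions to $\mathbf Y_J/h$. An incomplete last slice has mean $O(\varepsilon^d)$ and can be dropped. Since $F(0)=0$,

$$
\Big|F\Big(\sum_iy_i\Big)-\sum_iF(y_i)\Big|\le C\sum_{i<j}|y_i|\,|y_j| .
$$

By (3.2) with $n=2$, the mean of the right-hand side is at most $C\varepsilon^{d-2}\int_0^\infty\min(u/T,1)\,w(u)\,du$. The integral vanishes as $T\to\infty$.

*(iii) One slice.* For the slice starting at $t$,

$$
\langle F(y_i)\rangle=\Big\langle\int g_{\sigma^2t}(y)\,F\Big(\frac1h\int_0^{T\ell^2}f_{t+u}(y+\sigma B_u)\,du\Big)dy\Big\rangle .
$$

Because $F$ is Lipschitz and vanishes at the origin, each of the following replacements costs $o(\varepsilon^d)$, uniformly over the slices.

- We replace $f_{t+u}$ by $f_t$. Indeed, (2.15) gives $\langle\|f_{t+u}-f_t\|_1\rangle=o(\ell^{\,d-ad})$.
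- We replace $g_{\sigma^2t}(y)$ by $g_t(x)$. They differ by at most $C\tau^{-d/2}(\lambda^\xi+|y-x|/\sqrt\tau)$, and by (2.13) $\langle\int|f_t|\,|y-x|\,dy\rangle\le C\ell^{\,d-ad}(\ell+\lambda^{\xi/2}\sqrt\tau)$.
- We replace $\sigma$ by $1$. By Brownian scaling this only changes the prefactor and the length of the time integral, by a relative amount $O(\lambda^\xi)$.

With $\hat f_t(y)=\ell^{ad}f_t(\ell y)$, the result is

$$
\langle F(y_i)\rangle=T\ell^dg_t(x)\,\langle\Psi_T(\hat f_t)\rangle+o(\varepsilon^d),\qquad
\Psi_T(\varphi)=\frac1T\int\mathbb E_B\,F\Big(\int_0^T\varphi(y+B_u)\,du\Big)dy. \tag{3.5}
$$

The functional $\Psi_T$ is translation invariant and Lipschitz in $L^1$. By (2.15) the sum over slices can be replaced by an integral over $t=\tau s$. Then (2.14) and dominated convergence give

$$
\varepsilon^{2-d}\sum_i\langle F(y_i)\rangle\to\int_\delta^{1/\delta}g_s(\zeta)\,\langle\Psi_T(\varphi^s)\rangle\,ds.
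$$

*(iv) Long slices.* Write $F(y)=|y|H(y)$ with $H(0)=0$. The function $H$ is bounded, and continuous away from the origin. In (3.5), write the factor $|y|$ as a time integral and move the origins of space and time to the current point of the path. With $B$ now a two-sided Brownian motion,

$$
\Psi_T(\varphi)=\frac1T\int_0^Tdu\int|\varphi(y)|\;\mathbb E_B\,H\Big(\int_{-u}^{T-u}\varphi(y+B_{u'})\,du'\Big)dy. \tag{3.6}
$$

For $\varphi=\varphi^s$ and $T\to\infty$ at fixed $u/T\in(0,1)$, the argument of $H$ increases to

$$
Z_y=\int_{-\infty}^\infty\varphi^s(y+B_u)\,du .
$$

This is finite, since $\varphi^s\in L^1\cap L^d$ and $w$ is integrable. It is non-zero almost everywhere for the weight $|\varphi^s|$, as (3.6) shows when $H$ is the indicator of the origin. By dominated convergence, $\langle\Psi_T(\varphi^s)\rangle$ tends to

$$
\nu_s[F]=\Big\langle\int|\varphi^s(y)|\,\frac{F(Z_y)}{|Z_y|}\,dy\Big\rangle . \tag{3.7}
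$$

Here the average is over the puffs and the independent path $B$. The measure $\nu_s$ counts the encounters of the source with puffs of age $s$, according to the amount $Z$ collected.

We now take the limits $\tau\to0$, $T\to\infty$ and $\delta\to0$, in this order. The integral over $s$ converges absolutely, by (3.4) applied to $F(y)=|y|/(1+|y|)$. We have proved the **limit law**

$$
\boxed{\ \lim_{\tau\to0}\varepsilon^{2-d}\,\big\langle F(\mathbf Y/h)\big\rangle=\int_0^\infty g_s(\zeta)\,\nu_s[F]\,ds\ } \tag{3.8}
$$

for every $d\ge3$, every $0<\xi<2$ and both emissions. The right-hand side is independent of the large-scale cutoff.

### 3.3. Correlation functions of arbitrary order

Choose $\tau=z^2$, so that $\ell=z^{2/(2-\xi)}$ is the scale $\mathcal L_z$ of CMM. We sum (3.3) over octaves, using subadditivity for $p\le1$ and Minkowski's inequality for $p>1$. This gives

$$
\langle|\mathbf Y|^p\rangle\le C\varepsilon^{d-2}h^p\qquad(p>\alpha). \tag{3.9}
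$$

Let $F$ be continuous with $|F(y)|\le C|y|^p$, and pick $\alpha<p_1<p<p_2$. Then $F$ differs from a smooth function with compact support away from the origin by an arbitrarily small multiple of $|y|^{p_1}+|y|^{p_2}$. By (3.9) and Fatou's lemma, (3.8) extends to every such $F$, with a finite right-hand side.

In particular, we may take a product $Y_1\cdots Y_n$ of any $n$ components of $\mathbf Y$. Factoring out one component instead of $|y|$ in step (iv) shows that $\nu_s[Z_1H(Z)]=\langle\int\varphi_1^s(y)H(Z_y)\,dy\rangle$, first for smooth compactly supported $H$ and then for all $H\ge0$. Ordering the times along the path and using the Markov property, as in the moment formula of Kac (1949), we obtain

$$
\lim_{z\to0}\frac{\langle Y_1\cdots Y_n\rangle}{\varepsilon^{d-2}h^n}
=\int_0^\infty\frac{e^{-1/2s}\,ds}{(2\pi s)^{d/2}}\sum_{\varpi}\Big\langle\int\prod_{i=1}^n\varphi^s_{\varpi(i)}(y_i)\prod_{i=2}^{n}G(y_i-y_{i-1})\,dy_1\cdots dy_n\Big\rangle . \tag{3.10}
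$$

The sum runs over permutations, and $G(y)=\Gamma(d/2-1)\,|y|^{2-d}/(2\pi^{d/2})$ is the Green function of the sweeping. For steady emission, (3.10) gives the $n$-point function of $\theta$. For random emission, its sum over the pairings of $2n$ points gives the $2n$-point function, and odd orders vanish.

The lowest order involves only the classical pair propagator (see Falkovich *et al.* 2001),

$$
q_t(r)=q_0\,t^{-d\gamma}e^{-r^{2-\xi}/At},\qquad A=(d-1)(2-\xi)^2,\qquad q_0=\frac{2-\xi}{\Omega A^{d\gamma}\Gamma(d\gamma)},
$$

where $\Omega$ is the area of the unit sphere. For random emission $\langle\int\rho_1^s\rho_2^s\,dy\rangle=q_s(|r_1-r_2|)$. At separations $r$ proportional to $\mathcal L_z$, (3.10) with $n=1$ thus becomes

$$
\langle\theta(x_1)\theta(x_2)\rangle\simeq\frac{q_0\,\Gamma(d/2+d\gamma-1)}{(2\pi)^{d/2}}\Big(\frac{z^2}2+\frac{r^{2-\xi}}A\Big)^{1-d/2-d\gamma}. \tag{3.11}
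$$

For $d=3$ this is the solution of CMM, prefactor included. Their formula is therefore asymptotically exact, and is the first member of the family (3.10).

## 4. Rare whiffs and saturation at the source

For a single point, put $Z_y=\int_{-\infty}^\infty\rho(y+B_u)^a\,du$ and

$$
\Lambda_p=\nu_1[Z^p]=\Big\langle\int\rho(y)^a\,Z_y^{\,p-1}\,dy\Big\rangle>0. \tag{4.1}
$$

These numbers depend only on $p$, $a$, $d$ and $\xi$. Self-similarity gives $\nu_s[F]=s^{\gamma(d-2)}\nu_1[F(s^{-\beta}Z)]$, so the right-hand side of (3.8) equals

$$
(2\pi)^{-d/2}\int_0^\infty s^{\alpha\beta-1}e^{-\zeta^2/2s}\,\nu_1\big[F(s^{-\beta}Z)\big]\,ds .
$$

This measure has no atoms, because of the integration over $s$. We may therefore approximate a step function from above and below by admissible functions $F$. Setting $X=h$, we find

$$
\Pr\{Y(x)>X\}\simeq X^{-\alpha}\,\Phi\big(zX^{1/(2\beta)}\big),\qquad
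\Phi(\zeta)=\int_0^\infty\frac{s^{\alpha\beta-1}e^{-\zeta^2/2s}}{(2\pi)^{d/2}}\;\nu_1\{Z>s^\beta\}\,ds . \tag{4.2}
$$

This holds as $X\to\infty$, uniformly while the argument of $\Phi$ stays bounded. The function $\Phi$ is positive, continuous and decreasing, and $\Phi(0)=(2\pi)^{-d/2}\Lambda_\alpha/(\alpha\beta)$ is finite.

The moments fall into three regimes.

*Above the critical order.* For $p>\alpha$, § 3.3 allows $F(y)=y^p$. The integral over $s$ is then a Gamma function, and $\Lambda_p$ is finite.

*At the critical order.* Write $\langle Y^\alpha\rangle=\alpha\int X^{\alpha-1}\Pr\{Y>X\}\,dX$. The range $X>z^{-2\beta}$ contributes $O(1)$, by Markov's inequality and (3.9) with $p=1$. By (4.2), the remaining range gives $2\alpha\beta\,\Phi(0)\ln(1/z)$ to leading order.

*Below the critical order.* By (3.3), ages below a small $t_1$ contribute to $Y(x)$ an amount that vanishes in probability with $t_1$, uniformly in $x$. On the older ages we use (2.7) and the mean-square continuity of $P_t(x,0)$. It follows that $Y(x)\to Y(0)$ and $\theta(x)\to\theta(0)$ in probability. Since (3.3) bounds all moments of order below $\alpha$ uniformly in $x$, these moments converge.

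Altogether, as $z\to0$,

$$
\langle Y(x)^p\rangle\simeq
\begin{cases}
\langle Y(0)^p\rangle<\infty,&0<p<\alpha,\\[2pt]
2(2\pi)^{-d/2}\Lambda_\alpha\ln(1/z),&p=\alpha,\\[2pt]
(2\pi)^{-d/2}\Lambda_p\,\Gamma\big(\beta(p-\alpha)\big)\,(2/z^2)^{\beta(p-\alpha)},&p>\alpha.
\end{cases}\tag{4.3}
$$

To return to the scalar, use $\langle|\theta|^p\rangle=\mu_p\langle Y^{p/a}\rangle$. Here $\mu_p=1$ for steady emission, and $\mu_p$ is the $p$th absolute moment of a standard Gaussian for random emission. This proves (1.1), with $p_c=a\alpha$.

For steady emission, (4.2) gives the tail at the source directly. For random emission we average it over the Gaussian factor, which is allowed because $X^\alpha\Pr\{Y(0)>X\}$ is bounded. Thus, as $X\to\infty$,

$$
\boxed{\ \Pr\{|\theta(0)|>X\}\simeq\mu_{p_c}\Phi(0)\,X^{-p_c},\qquad
p_c=\begin{cases}\xi/2&\text{(steady)},\\[2pt]\dfrac{\xi(d-2)}{2(d-1)}&\text{(random)}.\end{cases}\ } \tag{4.4}
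$$

At zero diffusivity, a steady point source therefore produces a finite concentration at its own location, although the mean there is infinite. The tail exponent $\xi/2$ does not depend on the dimension. For $d=3$ and $\xi=4/3$, steady emission has $p_c=2/3$ and $\langle\theta^p\rangle\propto z^{2-3p}$, while random emission has $p_c=1/3$ and $\langle|\theta|^p\rangle\propto z^{2-6p}$.

These results qualify the local cascade found by CMM. By (3.8), the variance at distance $z$ is carried by events whose probability is of order $(\mathcal L_z/z)^{d-2}$, and the flatness diverges as the inverse of this probability. Above $p_c$, a moment is of the order of the whiff probability times a power of the whiff amplitude, as Celani *et al.* (2014) argued in the presence of a wind. At and below $p_c$ this rule fails.

For steady emission the first two amplitudes are explicit:

$$
\Lambda_1=1,\qquad\Lambda_2=2\int G(r)\,q_1(r)\,d^dr=\frac{\Gamma(d/2-1)\,\Gamma(2\gamma)}{\pi^{d/2}A^{(d-2)\gamma}\,\Gamma(d\gamma)}. \tag{4.5}
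$$

The first reproduces the exact mean $G(x)$. The second gives a variance proportional to $z^{-(d-2)(4-\xi)/(2-\xi)}$. As a check, the decoupled two-point equation has the solution $2\iint g_t(x-r/2)\,q_t(r)\,G(r)\,d^dr\,dt$ at coincident points. For small $z$ this is dominated by $r\sim\mathcal L_z$ and gives the same result. The asymptotic formula (23) in the arXiv version of Thalabard (2018) would give $z^{4-2d-\xi}$ if continued to coincident points, and so does not apply in this limit.

## 5. Logarithmic corrections in two dimensions

For $d=2$ the mean due to steady emission diverges at large ages, so we consider random emission only. The sweeping is now recurrent, and a puff that meets the source returns to it many times.

The bound (3.2) still holds, but each integration of $w$ yields a logarithm. The Gaussian factor is obtained by interpolation with $n=1$ as before. Thus, for integer $n$,

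$$
\langle Y^n_{[\tau,2\tau]}\rangle\le C\ell_\tau^{-2n}\ln^{n-1}(1/\tau)\,e^{-cz^2/\tau}.
$$

Now take $\tau=z^2$ and $\lambda=\tau^{1/4}$. By Minkowski's inequality we can restrict the ages to $J=[\delta\tau,\tau/\delta]$, with a relative error that vanishes with $\delta$. With $u_i=t_i-t_{i-1}$ and $f_t=\tilde P_t(x,\cdot)^2$,

$$
\langle Y_J^n\rangle\simeq n!\int_{t_1<\dots<t_n\ \text{in}\ J}\Big\langle\int g_{\sigma^2t_1}(y_1)\prod_{i=2}^ng_{\sigma^2u_i}(y_i-y_{i-1})\prod_{i=1}^nf_{t_i}(y_i)\,dy_i\Big\rangle\,dt_1\cdots dt_n .
$$

Let $T=\ln(1/\tau)$. By (3.2), gaps $u_i$ outside $[T\ell^2,\tau/T]$ contribute a relative amount $O(\ln T/T)$.

For the remaining gaps, we use

$$
\big|g_{\sigma^2u}(y)-(2\pi u)^{-1}\big|\le Cu^{-1}\big(\lambda^\xi+|y|/\sqrt u\big).
$$

By the Cauchy–Schwarz inequality, (2.7) and (2.12), we can replace each such Gaussian by $(2\pi u_i)^{-1}$, with relative error $O(T^{-1/2}+\lambda^{\xi/2})$. The first Gaussian becomes $g_{t_1}(x)$, as in step (iii) of § 3.2.

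What remains inside the average is $\prod_i\|\tilde P_{t_i}\|_2^2$, which lies between $\|\tilde P_{t_n}\|_2^{2n}$ and $\|\tilde P_{t_1}\|_2^{2n}$. Since $t_n/t_1\to1$, (2.14) and (2.7) show that its mean is asymptotic to $t_1^{-2n\gamma}\langle\|\rho\|_2^{2n}\rangle$. Each gap integrates to $(2\pi)^{-1}\ln(\tau/\ell^2)=(\xi\gamma/\pi)\ln(1/z)$ at leading order.

We integrate over $t_1$, let $\delta\to0$, and multiply by the Gaussian moment $(2n-1)!!$. For every $n\ge1$, as $z\to0$,

$$
\langle\theta^{2n}\rangle\simeq\frac{(2n)!}{2^n}\,\frac{\Gamma(2n\gamma)}{2\pi}\,\big\langle\|\rho\|_2^{2n}\big\rangle\,\Big(\frac2{z^2}\Big)^{2n\gamma}\Big[\frac{\xi\gamma}{\pi}\ln\frac1z\Big]^{n-1}. \tag{5.1}
$$

The variance, $n=1$, is the only even moment without a logarithm. The logarithmic growth of the flatness therefore leaves no trace at second order.

## 6. Conclusions and perspectives

The limit law (3.8) describes the scalar near a point source at all orders, for steady and random emission in $d\ge3$. It is non-perturbative in $\xi$, and the decoupling of the sweeping assumed in earlier work is derived. It yields the correlation functions (3.10), the threshold probabilities (4.2), the moments (4.3) of every positive order and the algebraic tail (4.4). In two dimensions the even moments are given by (5.1).

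The exponents are explicit. The higher-order amplitudes are universal averages over the self-similar puffs, which we have not evaluated in closed form. We have not determined the two-dimensional distribution, nor the behaviour of (3.10) when points merge on scales far below $\mathcal L_z$.

The independence of the sweeping in § 2.3 relies on the velocity being white in time. It would be of interest to know whether a finite, heavy-tailed concentration at the source survives in flows with a finite correlation time.

## Appendix. Propagator bound and admissible covariances

*Proof of (2.4).* For the scale-invariant model, the corresponding bound is due to Hakulinen (2003). We need it at finite $L_v$ and uniformly in $\eta$. The proof combines the bump-function argument used for Gaussian fields by Pitt (1978) with the method of Nash (1958).

For points $x_1,\dots,x_n$ and vectors $e_1,\dots,e_n$, let $Q=\sum_{i,j}e_i\cdot D(x_i-x_j)e_j$. For any smooth, compactly supported solenoidal field $V$, the Cauchy–Schwarz inequality in Fourier space gives

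$$
\Big(\sum_je_j\cdot V(x_j)\Big)^2\le C\,Q\int\frac{|\hat V|^2}{S}\,dk .
$$

Let $\delta_i=\min(1,\min_{j\ne i}|x_i-x_j|)$. Take for $V$ a fixed solenoidal bump, rotated and rescaled so that it is supported in the open ball of radius $\delta_i$ around $x_i$ and $V(x_i)=e_i/|e_i|$. By (2.3) the integral is at most $C\delta_i^{-\xi}$. Hence $Q\ge c\,\delta_i^\xi|e_i|^2$ for every $i$.

The regularized $n$-particle motion has the diffusion form

$$
Q^\eta=\sum_{i,j}e_i\cdot D^\eta(x_i-x_j)e_j+2\kappa\sum_i|e_i|^2 .
$$

The difference $D-D^\eta$ is a covariance equal to $2\kappa I$ at the origin, so its form is at most $2\kappa n\sum_i|e_i|^2$. Therefore

$$
Q^\eta\ge Q/n\ge c\sum_i\delta_i^\xi|e_i|^2. \tag{A 1}
$$

By incompressibility, the separations $r_i=x_i-x_n$, $i<n$, perform a symmetric diffusion in dimension $N=(n-1)d$. Its transition density from the origin to the origin is the left-hand side of (2.4). By (A 1), its Dirichlet form satisfies $\mathcal E(\psi)\ge c\sum_{i<n}\int\delta_i^\xi|\nabla_i\psi|^2$.

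Fix all variables except $r_i$, and let $K$ be a cube of side $b$ in that variable. The Sobolev–Poincaré and Hölder inequalities give

$$
\|\psi-\bar\psi_K\|_{L^2(K)}\le C\|\nabla_i\psi\|_{L^{2d/(d+2)}(K)}\le C\|\delta_i^{-\xi/2}\|_{L^d(K)}\,\|\delta_i^{\xi/2}\nabla_i\psi\|_{L^2(K)},
$$

where $\bar\psi_K$ is the average over $K$. Because $\xi<2$, we have $\|\delta_i^{-\xi/2}\|^2_{L^d(K)}\le C(b^2+b^{2-\xi})$, wherever the other points lie.

Averages over a grid of such cubes in the different variables are commuting orthogonal projections. Summing over cubes and variables therefore gives, for all $b>0$,

$$
\|\psi\|_2^2\le C(b^2+b^{2-\xi})\,\mathcal E(\psi)+b^{-N}\|\psi\|_1^2. \tag{A 2}
$$

Let $\psi_t$ be a probability density evolving under the diffusion, and define $b(t)$ by $\|\psi_t\|_2^2=2b^{-N}$. Since $\partial_t\|\psi_t\|_2^2=-2\mathcal E(\psi_t)$, (A 2) gives $(b+b^{1-\xi})\,\dot b\ge c$. Hence $b\ge c\min(\ell_t,\sqrt t)$. By symmetry and the semigroup property, the transition density is at most $C\min(\ell_t,\sqrt t)^{-N}$, which proves (2.4).

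*Covariances satisfying (2.2) and (2.3).* Take a smooth positive spectrum $S_1$ that coincides, for $k\ge1$, with the pure power law $\propto k^{-d-\xi}$ producing the $r^\xi$ term of (2.2). Its covariance has the form (2.2) minus a smooth, isotropic, solenoidal tensor $E(r)=O(r^2)$.

Such a tensor is determined by its longitudinal component. Multiply that component by $\chi(r/b)$, where $b<1$ and $\chi$ is smooth, equal to one on $[0,1]$ and zero beyond $2$. Let $E_b$ be the resulting solenoidal tensor. All derivatives of $b^{-2}E_b(b\,\cdot)$ are bounded uniformly in $b$, so the spectrum of $E_b$ is bounded in modulus by

$$
Cb^{d+2}(1+bk)^{-d-\xi}\le Cb^{2-\xi}(1+k)^{-d-\xi}.
$$

For small $b$ this is less than $S_1/2$. Adding $E_b$ to the original covariance then gives (2.2) with $L_v=b$, together with (2.3).
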